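\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Supp}{\mathrm{Supp}}

\title{On tangent cones of singular cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's formula for the global log
canonical threshold of a cubic surface with canonical singularities.
It treats one singular point at a time, using the lines cut out by
the tangent cone.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Consider a Fano variety\footnote{The ground field is $\mathbb{C}$.
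Surfaces are normal and projective.} $X$ whose singularities are log
terminal.

\begin{definition}
The global log canonical threshold $\lct(X)$ is the supremum of those
$\lambda\in\mathbb{Q}$ for which $(X,\lambda D)$ is log canonical
whenever $D$ is an effective $\mathbb{Q}$-divisor with $D\equiv -K_X$.
\end{definition}

This is the algebraic form of Tian's $\alpha$-invariant.

\begin{example}
A Fano orbifold $X$ of dimension $n$ with $\lct(X)>n/(n+1)$ is
K\"ahler--Einstein (see \cite{DK01}).
\end{example}

Now let $S\subset\mathbb{P}^3$ be a cubic surface with canonical
singularities, and denote its singular locus by $\Sigma$.

\begin{example}
If $S$ is smooth, then $\lct(S)$ is $2/3$ or $3/4$, according to
whether or not $S$ has an Eckardt point (see \cite{Ch08}).
\end{example}

The singular case was settled by Cheltsov in \cite{Ch09}.
Section~\ref{section:main} contains a new proof of his result.

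\begin{theorem}
\label{theorem:main}
If $\Sigma\ne\varnothing$, then $\lct(S)=\omega$, where
$$
\omega=\begin{cases}
2/3&\text{if }\Sigma=\{\mathbb{A}_1\},\\
1/3&\text{if }\Sigma\supseteq\{\mathbb{A}_4\},\text{ or }
\Sigma\supseteq\{\mathbb{A}_2,\mathbb{A}_2\},\text{ or }
\Sigma=\{\mathbb{D}_4\},\\
1/4&\text{if }\Sigma\supseteq\{\mathbb{A}_5\}\text{ or }
\Sigma=\{\mathbb{D}_5\},\\
1/6&\text{if }\Sigma=\{\mathbb{E}_6\},\\
1/2&\text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{remark}
The closest earlier works are the following.
\begin{itemize}
\item The proof in \cite{Ch09} runs through the possible sets
$\Sigma$, which takes seventeen lemmas in the 2007 version. It uses
the incidences of lines on each surface, the connectedness theorem,
and a result on smooth points from \cite{Ch01}, \cite{Ch08}.
\item Park and Won found the smallest threshold of a member of
$|-K_S|$ by classifying anticanonical divisors on weak del Pezzo
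surfaces \cite{PW09}. In \cite{PW10} they computed the global
thresholds of Du Val del Pezzo surfaces of degree at least two.
\item On a smooth cubic surface, Cheltsov, Park and Won control the
singularities of a divisor $D\equiv-K_S$ at a point by the tangent
plane section there \cite{CPW16}. They obtain similar results for
some singular surfaces of degrees one and two in \cite{CPW13}.
\end{itemize}
\end{remark}

Our proof goes as follows. Each component of the tangent cone at a
point $O\in\Sigma$ meets $S$ in lines through $O$. On the minimal
resolution these lines and the exceptional curves have normal
crossings, so their thresholds can be read off. By convexity, it is
enough to consider divisors $D$ that omit one line from each
component of the cone. Every omitted line bounds one exceptional
coefficient of $D$ by $1$. Unless $\Sigma=\{\mathbb{A}_1\}$, these
bounds alone make $(S,\omega D)$ log canonical at $O$. The one-nodal
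case and the smooth points need one further blow up.

Thus we need no list of the possible sets $\Sigma$, no incidences
between lines, no connectedness theorem, and no previously computed
global thresholds. We quote inversion of adjunction, standard
properties of Du Val points, and the classical fact that a Du Val
point of a cubic surface has type $\mathbb{A}_n$, $\mathbb{D}_4$,
$\mathbb{D}_5$ or $\mathbb{E}_6$ (see \cite{BW79}).

Convexity and adjunction along exceptional curves are already the
main tools of \cite{Ch09}. Cutting a hypersurface with the Taylor
terms of its equation is Pukhlikov's technique of hypertangent
divisors \cite{Pu98}. Other borrowed ideas are credited where they
appear.

\section{Basic tools.}
\label{section:tools}

In this section $X$ is any surface with canonical singularities.
Take an effective $\mathbb{Q}$-divisor $\Delta$ and a smooth point
$P\in X$ at which $(X,\Delta)$ is not log canonical. Recall that
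$\mult_P(\Delta)>1$. Given an irreducible curve $C\ni P$ that is
smooth at $P$, write
$$
\Delta=bC+\Omega,\qquad C\not\subseteq\Supp(\Omega).
$$

\begin{remark}
\label{remark:adjunction}
If $b\leqslant 1$, then the local intersection number
$(C\cdot\Omega)_P$ is greater than $1$. This is inversion of
adjunction (see Theorem~5.50 in \cite{KM98}).
\end{remark}

The next lemma records a standard computation (cf.\ \cite{Ch13}).

\begin{lemma}
\label{lemma:direction}
Suppose that $\mult_P(\Delta)\leqslant 2$. Then there is a tangent
direction $Q$ at $P$ such that, for every curve $C$ as above with
$b\leqslant 1$,
\begin{itemize}
\item if $C$ has direction $Q$, then $b+(C\cdot\Omega)_P>2$;
\item if $C$ has another direction, then $\mult_P(\Omega)>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Blow up $P$, let $G$ be the exceptional curve, and mark proper
transforms by tildes. The log pull back of $\Delta$ is
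$\tilde\Delta+eG$, where $e=\mult_P(\Delta)-1\in(0,1]$. It fails to
be log canonical at some point $Q\in G$. Put $\nu=\mult_P(\Omega)$,
so that $e=b+\nu-1$. If $Q\in\tilde C$, then
Remark~\ref{remark:adjunction} applied to $\tilde C$ gives
$$
1<e+(\tilde C\cdot\tilde\Omega)_Q=(b+\nu-1)+(C\cdot\Omega)_P-\nu.
$$
If $Q\notin\tilde C$, the same remark applied to $G$ gives
$1<G\cdot\tilde\Omega=\nu$.
\end{proof}

Now fix a singular point $O\in X$. Let $\alpha\colon\bar X\to X$ be
the minimal resolution of this point, with exceptional curves $E_i$.
We mark proper transforms by bars, and write $j\sim i$ if $E_j$ is
adjacent to $E_i$. For an effective $\mathbb{Q}$-divisor $D$, put
$\alpha^*(D)=\bar D+\sum a_iE_i$. Then $a_i\geqslant 0$ and
\begin{equation}
\label{equation:concave}
2a_i-\sum_{j\sim i}a_j=\bar D\cdot E_i\geqslant 0.
\end{equation}
Let $\lambda>0$ be rational. Since $\alpha$ is crepant,
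$(X,\lambda D)$ is log canonical at $O$ exactly when
$(\bar X,\lambda\alpha^*(D))$ is log canonical along $\bigcup E_i$.
In the next two remarks, we suppose that the latter pair is not log
canonical at a point $P\in E_i$.

\begin{remark}
\label{remark:exceptional}
By Remark~\ref{remark:adjunction} and \eqref{equation:concave}, one
of the two numbers
$$
a_i,\qquad 2a_i-\sum_{j\sim i,\ P\notin E_j}a_j
$$
is greater than $1/\lambda$.
\end{remark}

\begin{remark}
\label{remark:convexity}
Let $T\equiv D$ be an effective $\mathbb{Q}$-divisor such that
$(\bar X,\lambda\alpha^*(T))$ is log canonical at $P$. Take the
largest $t$ for which $D-tT$ is effective. Then $t<1$, because
$D\equiv T$ and $D\ne T$. Write $D=tT+(1-t)D'$. Log canonicity is a
convex condition, so $(\bar X,\lambda\alpha^*(D'))$ is not log
canonical at $P$. Replacing $D$ by $D'$, we arrange that $\Supp(D)$
omits a component of $T$. The support does not grow, so this can be
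done for several divisors $T$ in turn (cf.\ Lemma~2.2 in
\cite{CPW16}).
\end{remark}

\begin{lemma}
\label{lemma:A}
Suppose that $O$ has type $\mathbb{A}_n$, with exceptional chain
$E_1,\ldots,E_n$, and that
\begin{itemize}
\item either $a_1\leqslant 1$ and $a_n\leqslant 1$,
\item or $n\geqslant 3$ and $a_2\leqslant 1$.
\end{itemize}
Then $(X,\frac1m D)$ is log canonical at $O$, where
$m=\max\{2,n-1\}$.
\end{lemma}

\begin{proof}
Assume that $(\bar X,\frac1m\alpha^*(D))$ is not log canonical at a
point $P$ over $O$. Let $E_i$ be the first and $E_j$ the last curve
of the chain through $P$, so that $i\leqslant j\leqslant i+1$.

Put $a_0=a_{n+1}=0$. The sequence $a_0,\ldots,a_{n+1}$ is concave by
\eqref{equation:concave}, so $a_k/k$ is non-increasing. Hence both
$a_i$ and $2a_i-a_{i-1}$ are at most $(i+1)a_i/i$. Applying
Remark~\ref{remark:exceptional}, and then reversing the chain, we get
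$$
m<\frac{i+1}{k}\,a_k\quad\text{for }1\leqslant k\leqslant i,
\qquad
m<\frac{n+2-j}{n+1-k}\,a_k\quad\text{for }j\leqslant k\leqslant n.
$$

Suppose that $n\geqslant 3$ and $a_2\leqslant 1$, and take $k=2$.
If $i\geqslant 2$, we get $m<(n+1)/2\leqslant n-1$. If $i=1$, then
$j\leqslant 2$, and we get $m<(n+1)/(n-1)\leqslant 2$. Neither is
possible.

Suppose that $a_1\leqslant 1$ and $a_n\leqslant 1$. Taking $k=1$ and
$k=n$ gives
$$
2\leqslant m\leqslant i\leqslant j\leqslant n+1-m\leqslant 2.
$$
So $m=2$, $n=3$, and $E_2$ is the only exceptional curve through $P$.
Since $a_1$ and $a_3$ are at least $a_2/2$, we have
$2a_2-a_1-a_3\leqslant a_2\leqslant 2$. This contradicts
Remark~\ref{remark:exceptional}.
\end{proof}

The following lemma expresses the known fact that the other Du Val
points are weakly exceptional (see Example~4.7 in \cite{Pr98}; the
case $\mathbb{D}_4$ is stated in this form in \cite{CPW13}).

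\begin{lemma}
\label{lemma:DE}
Suppose that $O$ has type $\mathbb{D}_n$ or $\mathbb{E}_n$, and let
$E_0$ be the curve with three neighbors. Then $a_i\leqslant a_0$ for
all $i$. If $\lambda a_0\leqslant 1$, then $(X,\lambda D)$ is log
canonical at $O$.
\end{lemma}

\begin{proof}
By \eqref{equation:concave}, each neighbor of $E_0$ has coefficient
at least $a_0/2$, and these three coefficients add up to at most
$2a_0$. So each is at most $a_0$. By concavity, the coefficients do
not increase as we move away from $E_0$ along an arm.

Given a point $P$ over $O$, let $E_i$ be the curve through $P$ that
is nearest to $E_0$. If $i=0$, then at least two neighbors of $E_0$
miss $P$. If $i\ne 0$, then the neighbor of $E_i$ on the side of
$E_0$ misses $P$. In both cases the two numbers in
Remark~\ref{remark:exceptional} are at most $a_i\leqslant a_0$.
\end{proof}

\begin{remark}
\label{remark:cycle}
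The maximal ideal of $O$ generates $\mathcal{O}_{\bar X}(-Z)$, where
$Z$ is the fundamental cycle (see \cite{Ar66}). Hence
$\bar L\cdot Z=1$ for every curve $L\ni O$ that is smooth at $O$. So
$\bar L$ meets just one curve $E_i$, the intersection is transversal,
and $E_i$ has coefficient $1$ in $Z$. In type $\mathbb{A}_n$ the
cycle $Z$ is reduced. In type $\mathbb{D}_n$ the curves of
coefficient $1$ are the ends of the three arms, and in type
$\mathbb{E}_6$ they are the ends of the two long arms.
\end{remark}

\section{Main result.}
\label{section:main}

We return to the cubic surface $S$ and the number $\omega$ of
Theorem~\ref{theorem:main}. Take any point $O\in\Sigma$. Choose
coordinates in which $O=(0:0:0:1)$ and $S$ is given by
$$
w\,q(x,y,z)+f(x,y,z)=0,
$$
where $q$ and $f$ are coprime forms of degrees $2$ and $3$. The rank
of $q$ is $3$ if $O$ has type $\mathbb{A}_1$, it is $2$ if $O$ has
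type $\mathbb{A}_n$ with $n\geqslant 2$, and it is $1$ otherwise.

Let $\alpha\colon\bar S\to S$ be the minimal resolution of $O$. By
Remark~\ref{remark:cycle}, projection from $O$ gives a birational
morphism $\psi\colon\bar S\to\mathbb{P}^2$, which maps $\Supp(Z)$
onto the conic $q=0$. The plane section of $S$ that lies over a line
$\ell\subset\mathbb{P}^2$ pulls back to $Z+\psi^*(\ell)$.

The lines of $S$ through $O$ correspond to the points
$p\in\mathbb{P}^2$ where $q=f=0$. Denote them by $L_p$, and let $k_p$
be the intersection multiplicity of the curves $q=0$ and $f=0$ at
$p$. A line through two singular points lies in $S$, so the lines
$L_p$ cover $\Sigma$. The next lemma is classical (see \cite{BW79}).

\begin{lemma}
\label{lemma:projection}
If $dq(p)\ne 0$, then $q$ vanishes on $S$ to order $k_p$ along $L_p$.
In this case $L_p\setminus O$ contains no point of $\Sigma$ when
$k_p=1$, and exactly one, of type $\mathbb{A}_{k_p-1}$, when
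$k_p\geqslant 2$. If $dq(p)=0$, then $df(p)\ne 0$ and
$L_p\cap\Sigma=\{O\}$.
\end{lemma}

\begin{proof}
Let $dq(p)\ne 0$. In an affine chart of $\mathbb{P}^2$, choose
analytic coordinates $(q,s)$ at $p$ such that $f=qg+s^{k_p}$ for some
function $g$. Near $L_p\setminus O$, the equation of $S$ becomes
$q(w+g)+s^{k_p}=0$, and the assertions follow. If $dq(p)=0$, then the
differential of $wq+f$ equals $df(p)$ all along $L_p\setminus O$. It
is non-zero because $\Sigma$ is finite.
\end{proof}

\begin{definition}
If $q$ has rank at most $2$, the \emph{tangent divisors} at $O$ are
the plane sections of $S$ defined by the linear factors of $q$. If
$q$ has rank $3$, the only tangent divisor is one half of the divisor
cut out on $S$ by $q=0$.
\end{definition}

Every tangent divisor $T$ satisfies $T\equiv-K_S$ and is supported on
the lines $L_p$. The curves $\bar L_p$ are disjoint, because
$\psi(\bar L_p)=p$. By Remark~\ref{remark:cycle}, the divisor
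$\alpha^*(T)$ therefore has simple normal crossings near $\Supp(Z)$.

Let $\mu$ be the largest coefficient that occurs in the pull backs of
the tangent divisors at $O$. Then $\lct(S)\leqslant 1/\mu$, and
$(S,\frac1\mu T)$ is log canonical at $O$ for each of these divisors.

\begin{lemma}
\label{lemma:tangent}
We have $\mu\leqslant 1/\omega$. Equality holds if $O$ is not of type
$\mathbb{A}_1$, and also if $\Sigma=\{O\}$.
\end{lemma}

\begin{proof}
\emph{Suppose that $q$ has rank $1$.} Then $\Sigma=\{O\}$ by
Lemma~\ref{lemma:projection}, and $T$ is a sum of three lines, not
necessarily distinct. Let $t_0$ be the coefficient of the central
curve $E_0$ in $\alpha^*(T)$. Using Remark~\ref{remark:cycle} and
solving the equations in \eqref{equation:concave}, we see that each
line contributes $1$ to $t_0$ in type $\mathbb{D}_4$, and $2$ in type
$\mathbb{E}_6$. So $t_0=3$ and $t_0=6$, respectively.

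In type $\mathbb{D}_5$, a line meeting a short arm contributes $3/2$
to $t_0$. A line meeting the long arm contributes $1$ to $t_0$, and
$1/2$ to the coefficient of each short arm. Since $\alpha^*(T)$ is
integral, the three lines cannot all meet the long arm. Hence
$3<t_0\leqslant 9/2$, and so $t_0=4$. In all three types,
$\mu=t_0=1/\omega$ by Lemma~\ref{lemma:DE}.

\emph{Suppose that $q=xy$,} so that $O$ has type $\mathbb{A}_n$ with
$n\geqslant 2$. Let $T_x$ and $T_y$ be the two tangent divisors. The
degree of $\psi^*\mathcal{O}(1)$ on $E_i$ is $-Z\cdot E_i$. So we can
number the chain in such a way that $\psi$ maps $E_1$ onto the line
$x=0$, maps $E_n$ onto the line $y=0$, and contracts the other curves
to $o=(0:0:1)$. Then $E_n$ has coefficient $1$ in $\alpha^*(T_x)$,
and $E_1$ has coefficient $1$ in $\alpha^*(T_y)$. Summing the
equations in \eqref{equation:concave} with weights $i$ and $n+1-i$,
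we obtain
\begin{equation}
\label{equation:weights}
\sum_{i=1}^n i\,\bar T_x\cdot E_i=n+1,\qquad
\sum_{i=1}^n(n+1-i)\,\bar T_y\cdot E_i=n+1.
\end{equation}
A line $L_p$ with $p\ne o$ occurs in just one of $T_x$ and $T_y$,
with multiplicity $k_p$. The curve $\bar L_p$ meets $E_1$ in the
first case and $E_n$ in the second.

If $f(o)\ne 0$, then \eqref{equation:weights} gives $n=2$. The
exceptional coefficients of $\alpha^*(T_x)$ and $\alpha^*(T_y)$ are
$(2,1)$ and $(1,2)$, and all $k_p\leqslant 3$. By
Lemma~\ref{lemma:projection}, the other singular points have type
$\mathbb{A}_1$ or $\mathbb{A}_2$. Moreover, $\mu=3$ if one of them
has type $\mathbb{A}_2$, and $\mu=2$ otherwise. So $\mu=1/\omega$.

If $f(o)=0$, then the curve $f=0$ is smooth at $o$, and by symmetry
we may take it to be transversal there to $y=0$. Then $L_o$ has
multiplicity $1$ in $T_y$, and some multiplicity $e\in\{1,2,3\}$ in
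$T_x$. Let $E_r$ be the curve that meets $\bar L_o$. Now
\eqref{equation:weights} reads
$$
(3-e)+re=n+1,\qquad 2+(n+1-r)=n+1.
$$
Thus $r=2$ and $n=e+2\in\{3,4,5\}$. By \eqref{equation:concave}, the
exceptional coefficients of $\alpha^*(T_x)$ and $\alpha^*(T_y)$ are
$$
(2,n-1,n-2,\ldots,1)\qquad\text{and}\qquad(1,2,\ldots,2).
$$
We have $k_p\leqslant 2$ for $p\ne o$, so all other singular points
have type $\mathbb{A}_1$. Hence $\mu=n-1=1/\omega$.

\emph{Suppose that $q$ has rank $3$.} In the chart $w=1$ we have
$q=-f$ on $S$. Since $f$ does not vanish identically on the conic
$\psi(E_1)$, this function has order $3$ along $E_1$. So the
coefficients of $\alpha^*(T)$ are $3/2$ and the numbers $k_p/2$. We
always have $3/2\leqslant 1/\omega$. If $k_p\geqslant 4$, then $S$
has a point of type $\mathbb{A}_{k_p-1}$, and the preceding paragraph
gives $1/\omega=k_p-2\geqslant k_p/2$. Finally, if $\Sigma=\{O\}$,
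then all $k_p=1$ and $\mu=3/2=1/\omega$.
\end{proof}

\begin{lemma}
\label{lemma:upper}
We have $\lct(S)\leqslant\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:tangent}, the only case left is when $\Sigma$
consists of two or more points of type $\mathbb{A}_1$. Then $k_p=2$
for some $p$. On the tangent line to the conic $q=0$ at $p$, both $q$
and $f$ vanish at $p$ to order at least $2$. The plane section over
this line contains $2L_p$, so $\lct(S)\leqslant 1/2=\omega$.
\end{proof}

For the opposite inequality, take an arbitrary effective
$\mathbb{Q}$-divisor $D\equiv-K_S$.

\begin{lemma}
\label{lemma:singular}
The pair $(S,\omega D)$ is log canonical at every point $O\in\Sigma$.
\end{lemma}

\begin{proof}
Assume that $(\bar S,\omega\alpha^*(D))$ is not log canonical at a
point $P$ over $O$. By Lemma~\ref{lemma:tangent} and
Remark~\ref{remark:convexity}, we can arrange that $\Supp(D)$ omits a
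line of each tangent divisor. If $L$ is an omitted line and $\bar L$
meets $E_i$, then
$$
a_i\leqslant\bar L\cdot\alpha^*(D)=1.
$$

Let $O$ have type $\mathbb{D}_4$, $\mathbb{D}_5$ or $\mathbb{E}_6$.
Then $E_i$ is the end of an arm with at most two curves, so
\eqref{equation:concave} gives $a_0\leqslant 3a_i\leqslant 3$. As
$\omega\leqslant 1/3$, this contradicts Lemma~\ref{lemma:DE}.

Let $O$ have type $\mathbb{A}_n$. If $n\geqslant 3$ and the line
$L_o$ from the proof of Lemma~\ref{lemma:tangent} is omitted, then
$a_2\leqslant 1$. Otherwise the omitted lines give $a_1\leqslant 1$
and $a_n\leqslant 1$. So Lemma~\ref{lemma:A} shows that
$1/\omega<\max\{2,n-1\}$. This forces $\Sigma=\{\mathbb{A}_1\}$ and
$\omega=2/3$.

In this last case, $\psi$ is the blow up of six distinct points of a
smooth conic, whose proper transform is $E_1$. Let $\ell$ be the
tangent line to the conic at $\psi(P)$, and let $H$ be the plane
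section of $S$ over $\ell$. The curve $\alpha^*(H)=E_1+\psi^*(\ell)$
has one of two forms.
\begin{itemize}
\item If $\psi(P)$ is not blown up, it consists of two smooth curves
that are simply tangent at $P$.
\item If $\psi(P)$ is blown up, it consists of three smooth curves
that meet pairwise transversally at $P$.
\end{itemize}
Its log canonical threshold at $P$ is $3/4$ or $2/3$, respectively.
By Remark~\ref{remark:convexity}, we can arrange that $\Supp(D)$ also
omits a component $\Gamma$ of $H$. Note that $P\in\bar\Gamma$.

We still have $a_1\leqslant 1$. The number $\bar\Gamma\cdot\bar D$
equals $3-2a_1$, $2-a_1$ or $1-a_1$, according to whether $\Gamma$ is
a cubic, a conic or a line. In each case it is at most $3-2a_1$. Since
$E_1\cdot\bar D=2a_1$, we obtain
$$
\mult_P(\bar D)\leqslant\min\{3-2a_1,\,2a_1\}\leqslant\frac32,
\qquad
\mult_P\big(\alpha^*(D)\big)\leqslant a_1+E_1\cdot\bar D\leqslant 3.
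$$
So Lemma~\ref{lemma:direction} applies to
$\Delta=\frac23\alpha^*(D)$ and $C=E_1$, and both of its alternatives
fail. This is a contradiction.
\end{proof}

That there are no isolated bad points in the smooth locus is known
from \cite{Ch01} and \cite{Ch08}. The next proof includes a direct
argument for this.

\begin{lemma}
\label{lemma:smooth}
The pair $(S,\omega D)$ is log canonical at every smooth point of $S$.
\end{lemma}

\begin{proof}
Given a line $L\subset S$, write $D=bL+\Omega$ with
$L\not\subseteq\Supp(\Omega)$. A general plane through $L$ cuts out
$L+R$, where the conic $R$ has no component in common with $\Omega$.
Hence
\begin{equation}
\label{equation:line}
b+L\cdot\Omega\leqslant b+(L+R)\cdot\Omega=\deg(D)=3.
\end{equation}

Suppose that some curve has coefficient $b>1/\omega\geqslant 3/2$ in
$D$. It is a line $L$, because $\deg(D)=3$, and it misses $\Sigma$ by
Lemma~\ref{lemma:singular}. Then $L^2=-1$ and $L\cdot\Omega=1+b$, so
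\eqref{equation:line} gives $b\leqslant 1$, which is absurd. Thus no
coefficient of $\omega D$ exceeds $1$.

Now assume that $(S,\omega D)$ is not log canonical at a smooth point
$P$. Intersecting with a general plane through $P$ gives
$\mult_P(\omega D)\leqslant 3\omega\leqslant 2$. Let
$L\subset\mathbb{P}^3$ be the line through $P$ in the direction
provided by Lemma~\ref{lemma:direction}. If $L\subset S$, then that
lemma and \eqref{equation:line} give
$$
2<\omega\big(b+L\cdot\Omega\big)\leqslant 3\omega.
$$
If $L\not\subset S$, then a general plane through $L$ cuts out a
curve $C$ that is smooth at $P$, is tangent to $L$ there, and has no
component in common with $D$. The lemma now gives
$2<\omega\,C\cdot D=3\omega$. Both conclusions contradict
$\omega\leqslant 2/3$.
\end{proof}

Lemmas~\ref{lemma:singular} and \ref{lemma:smooth} give
$\lct(S)\geqslant\omega$. Together with Lemma~\ref{lemma:upper}, this
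proves Theorem~\ref{theorem:main}.

\begin{thebibliography}{99}

\bibitem{Ar66}
M.\,Artin, \emph{On isolated rational singularities of surfaces},
Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{BW79}
J.\,Bruce, C.\,Wall, \emph{On the classification of cubic surfaces},
J. London Math. Soc. \textbf{19} (1979), 245--256.

\bibitem{Ch01}
I.\,Cheltsov, \emph{Log canonical thresholds on hypersurfaces},
Sb. Math. \textbf{192} (2001), 1241--1257.

\bibitem{Ch08}
I.\,Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces},
Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem{Ch09}
I.\,Cheltsov, \emph{On singular cubic surfaces},
Asian J. Math. \textbf{13} (2009), 191--214; arXiv:0706.2666.

\bibitem{Ch13}
I.\,Cheltsov, \emph{Del Pezzo surfaces and local inequalities},
arXiv:1311.5260.

\bibitem{CPW16}
I.\,Cheltsov, J.\,Park, J.\,Won, \emph{Affine cones over smooth cubic
surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

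\bibitem{CPW13}
I.\,Cheltsov, J.\,Park, J.\,Won, \emph{Cylinders in singular del
Pezzo surfaces}, arXiv:1311.5257.

\bibitem{DK01}
J.-P.\,Demailly, J.\,Koll\'ar, \emph{Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem{KM98}
J.\,Koll\'ar, S.\,Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{PW09}
J.\,Park, J.\,Won, \emph{Log canonical thresholds on Gorenstein
canonical del Pezzo surfaces}, arXiv:0904.4513.

\bibitem{PW10}
J.\,Park, J.\,Won, \emph{Log-canonical thresholds on del Pezzo
surfaces of degrees $\geqslant 2$}, Nagoya Math. J. \textbf{200}
(2010), 1--26.

\bibitem{Pr98}
Yu.\,Prokhorov, \emph{Blow-ups of canonical singularities},
arXiv:math/9810097.

\bibitem{Pu98}
A.\,Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces},
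Invent. Math. \textbf{134} (1998), 401--426.

\end{thebibliography}

\end{document}
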